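# A short proof of the $L^2$-representation of intersection complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shentu and Zhao's main theorem says that, for a distinguished metric, the $L^2$ de Rham complex of a $0$-tame harmonic bundle on a complex space is the intersection complex. We give a short proof. The new ingredient is that local $L^2$-cohomology is determined by middle-degree Hodge norms, which do not depend on the Kähler metric. We can therefore replace the metric by one that is evidently a product along a given stratum.

## 1. Introduction

### The theorem

Let $X$ be a reduced complex space of pure dimension $n$, let $X^\circ\subset X_{\rm reg}$ be dense and Zariski open, and put $Z=X\setminus X^\circ$. We write $\lesssim$ and $\sim$ for inequality and equivalence up to constant factors.

As in [SZ, §4.4], a *resolution* is a proper holomorphic map $\pi:\tilde X\to X$ from a manifold such that:

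- $\pi$ is biholomorphic over $X^\circ$;
- $E=\pi^{-1}Z=\bigcup E_i$ is a simple normal crossing divisor;
- $-\sum a_iE_i$ is $\pi$-ample for some integers $a_i>0$.

Near a point of $E$ we use coordinates with $E=\{z_1\cdots z_r=0\}$ and put $u=-\log|z_1\cdots z_r|^2$. A hermitian metric $g$ on $X^\circ$ is *distinguished* [SZ, §§1.2, 4.4] if, locally on $X$, there are a resolution and an embedding $w:X\to\mathbb C^\nu$ such that
$$g\sim \frac1{u^2\log^2u}\sum_{i\le r}\frac{|dz_i|^2}{|z_i|^2}+\frac1{u\log^2u}\sum_{i\le n}|dz_i|^2+|dw|^2. \tag{1}$$
In [SZ] the resolution must also be "Whitney stratified". We do not need this.

Let $(V,D)$ be a flat bundle on $X^\circ$ with a pluriharmonic metric $h$. We also write $V$ for its local system. It is *$0$-tame* if, on sectors along $E$, the matrix of $h$ in a flat frame satisfies
$$e^{-\varepsilon u}\lesssim h\lesssim e^{\varepsilon u}\qquad\text{for every }\varepsilon>0. \tag{2}$$
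The dual bundle $V^*$ is then $0$-tame too. (In [SZ] these bounds are stated for each flat section and used in the form (2). See the remark after Lemma 1.)

Let $\mathcal D=\mathcal D_X$ be the complex of sheaves on $X$ of $V$-valued forms $\alpha$ on $X^\circ$ such that $\alpha$ and $D\alpha$ are square integrable locally on $X$. Derivatives are distributional. We normalize the intersection complex by $IC_X(V)|_{X^\circ}=V$.

**Main Theorem** ([SZ]). *Let $g$ be distinguished and let $(V,h)$ be $0$-tame. Then $\mathcal D$ is a complex of fine sheaves, canonically isomorphic to $IC_X(V)$ in the derived category. If $X$ is compact, then $H^k_{(2)}(X^\circ,V)\cong IH^k(X,V)$ for all $k$. In particular these spaces are finite dimensional.*

### Earlier work

For Poincaré metrics and variations of Hodge structure, the corresponding theorem is due to Zucker [Z1] on curves, and to Cattani–Kaplan–Schmid [CKS] and Kashiwara–Kawai [KK] for normal crossing divisors. Mochizuki [M1] treats tame harmonic bundles in the normal crossing case. Saper [Sa] and Ohsawa [O] treat isolated singularities with constant coefficients. For general $X$, the only earlier argument I know is that of [SZ].

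That argument first trivializes $g$ along the strata, including the term $|dw|^2$. This is delicate, because a smooth flow on $\tilde X$ can be bi-Lipschitz for $|dw|^2$ only if it preserves $\ker d\pi$. It then uses:

- Mochizuki's several-variable norm estimates;
- the asymptotics of $g$ along a gradient flow;
- a twisted Donnelly–Fefferman estimate;
- a bi-induction involving $L^2$ Mayer–Vietoris sequences on links.

### What is new

The proof below uses none of these steps. Its new ingredient is Theorem 5: when computing the cohomology of $\mathcal D$ on a polytope, one may delete $|dw|^2$ from (1), keeping only enough of it to cut off at the faces. What remains is quasi-invariant under suitable logarithmic flows. This reduces the local vanishing to zero-dimensional strata.

The only Hodge-theoretic estimate needed is the untwisted one of Donnelly–Fefferman and Gromov, which we prove. No result of [SZ] is used.

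### Standard facts

A *test form* is a smooth form with compact support. We use the following facts.

**(F1)** [S2, §§1–2] For a pluriharmonic bundle on a Kähler manifold there is an operator $D^c$ with
$$[D^*,L]=\pm iD^c,\qquad [D,\Lambda]=\pm i(D^c)^*,\qquad \Delta_{D^c}=\Delta_D.$$
One has $D=D_h+\theta+\theta^*$, where $D_h$ is unitary and $\theta$ is the Higgs field. If $\ell$ is a real pluriharmonic function, then $e^\ell h$ is again pluriharmonic.

**(F2)** For a harmonic bundle on the unit disc, $|\theta(0)|\le C(1+R)$, with $C$ depending only on the rank, in each of two cases:

1. $e^{-R}\le h\le e^R$ in a flat frame. This is the gradient estimate for harmonic maps to nonpositively curved spaces [C].
2. The eigenvalues of $\theta$ are bounded by $R$. This is Simpson's estimate [S1]; see [M2, §2.1.1].

**(F3)** On a complete manifold, test forms are dense for the graph norms of $D$ and of $D+D^*$. If $B$ is a bounded open cube and $Y$ is a Riemannian manifold, pullback gives $H^*_{(2)}(Y)\cong H^*_{(2)}(B\times Y)$, with coefficients pulled back from $Y$ [Z2, §2].

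**(F4)** [GM2, I.1.7] A proper holomorphic map admits Whitney stratifications, compatible with given analytic subsets, such that each stratum maps submersively to a stratum.

**(F5)** [KS, §8.4] Let $G$ be a constructible complex, and let $\sigma\ge0$ be a continuous subanalytic function on a compact neighbourhood of $x$, vanishing only at $x$. For small $\rho>0$, the cohomology of $G$ on $\{\sigma<\rho\}$ and on $\{\sigma\le\rho\}$ is $\mathcal H^*(G)_x$. Moreover $H^*_c(\{\sigma<\rho\},G)$ is finite dimensional.

## 2. Local set-up

Fix $x\in Z$. After shrinking and rescaling, $X$ is closed in the ball $\{|w|<2\}$ and $x=0$. All estimates are over $\{|w|\le1\}$.

Let $\tilde g$ be a hermitian metric on $\tilde X$, and let $s_i$ be the section defining $E_i$. By relative ampleness we can choose metrics on the bundles $\mathcal O(E_i)$, and a constant $C$, such that
$$\psi_0=\sum a_i\log|s_i|^2+C|w|^2-C'$$
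has $i\partial\bar\partial\psi_0\sim\tilde g$ off $E$. The same holds for $\psi_i=\psi_0+c\log|s_i|^2$ when $c>0$ is small. From now on $u=-\sum\log|s_i|^2$. Choose the constants so that $u\ge3$ and $u_j:=-\psi_j\ge3$. Then $u_j\sim u$.

Put
$$g_{\log}=\tilde g+\sum_i\big|\partial\log|s_i|^2\big|^2,\qquad g_E=\frac{\tilde g}{u\log^2u}+\frac{g_{\log}}{u^2\log^2u}.$$
Locally $g_{\log}\sim\sum_{i\le r}|dz_i/z_i|^2+\sum_{i>r}|dz_i|^2$, so (1) says that $g\sim g_E+|dw|^2$. The function $\varphi=\sum_{j\ge0}1/\log u_j$ satisfies
$$i\partial\bar\partial\varphi=\sum_j\left(\frac{i\partial\bar\partial\psi_j}{u_j\log^2u_j}+\frac{2+\log u_j}{u_j^2\log^3u_j}\,i\partial\psi_j\wedge\bar\partial\psi_j\right)\sim g_E. \tag{3}$$

Call a real function $\Phi$ *self-bounded* if $i\partial\Phi\wedge\bar\partial\Phi\lesssim i\partial\bar\partial\Phi$. Finite sums of such functions are self-bounded. Direct differentiation gives these examples:

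- $\varphi$ and $|w|^2$;
- $p^2$, for bounded plurisubharmonic $p\ge0$;
- $-\log(-p)$, for plurisubharmonic $p<0$.

Fix a smooth convex function $\lambda$ that vanishes exactly on $(-\infty,1/4]$ and has $\lambda(1)=1$. Put $b=-\log(1-\lambda(|w|^2))$. For each smooth self-bounded function $\Phi$ on the closed unit ball of $\mathbb C^\nu$, define
$$\omega_\Phi=i\partial\bar\partial(\varphi+b+\Phi)\qquad\text{on}\quad M=X^\circ\cap\{|w|<1\}.$$
This Kähler form has a bounded primitive, since its potential is self-bounded. It is complete, since the exhaustion $b+\log\log u$ has bounded gradient.

On $\{|w|\le1/2\}$ we have $b=0$. There $\omega_{|w|^2}\sim g$, while the metric $\omega_0$ given by $\Phi=0$ satisfies $\omega_0\sim g_E$. Since $|dw|^2\lesssim\tilde g\lesssim u^2g_E$, we also have
$$\omega_0\le\omega_\Phi\lesssim u^2\omega_0\qquad\text{on }M. \tag{4}$$

A *logarithmic vector field* is the real part of a $C^\infty$ section of $T_{\tilde X}(-\log E)$.

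**Lemma 1.** *A logarithmic vector field $v$ has bounded $g_E$-length. For bounded time, its flow changes $g_E$ by a bounded factor, and parallel transport along the flow changes $h$ by a bounded factor.*

*Proof.* Both $|v|_{g_{\log}}$ and $v(u)$ are bounded. The Lie derivative $\mathcal L_v(dz_i/z_i)=d(v(z_i)/z_i)$ is smooth on $\tilde X$. Hence $|v|_{g_E}$ is bounded and $\pm\mathcal L_vg_E\lesssim g_E$.

For $h$, it suffices by (F1) to bound the endomorphisms $\theta(z_i\partial_i)$ for $i\le r$ and $\theta(\partial_i)$ for $i>r$. Through a point near $E$, consider the discs obtained by replacing $z_i$ with $z_ie^\zeta$ for $i\le r$, or with $z_i+c\zeta$ for $i>r$. By (2) and (F2.1), these endomorphisms are $O(u)$. The coefficients of their characteristic polynomials are holomorphic off $E$ and grow at most like powers of $u$, so they extend across $E$. Thus the eigenvalues are bounded, and (F2.2) applies. ∎

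*Remark.* Suppose that the bounds (2) are known only for each flat section separately. The upper matrix bound follows by linearity. So the pluriharmonic function $\log\det h$ equals $\sum c_i\log|z_i|+O(1)$ on sectors. Hence $\log h=O(u)$, and the proof above shows that $h$ is tame. On a disc transverse to $E_i$, the growth filtration of a tame harmonic bundle is compatible with determinants [S1], so $c_i=0$. This gives the lower matrix bound.

## 3. The middle Hodge norm

Part (a) below is the Donnelly–Fefferman–Gromov estimate [DF, G]. Part (b) comes from the Hodge–Riemann relations.

**Lemma 2.** *Let $(V,h)$ be a pluriharmonic bundle on a complete Kähler $n$-fold with Kähler form $\omega=d\eta$, where $|\eta|\le A$.*

*(a) $H^k_{(2)}=0$ for $k\ne n$. In every degree, an $L^2$-exact form $\alpha$ has a primitive of norm at most $C_nA\|\alpha\|$. In particular $H^n_{(2)}$ is a Hilbert space for the quotient norm.*

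*(b) This norm does not change if $\omega$ is replaced by a Kähler form $\omega'\sim\omega$ with a bounded primitive.*

*Proof.* (a) For test forms put $Q(\alpha)^2=\|D\alpha\|^2+\|D^*\alpha\|^2$. By (F1),
$$Q(L\alpha)+Q(\Lambda\alpha)\le C_nQ(\alpha). \tag{5}$$
Since $L\alpha=D(\eta\wedge\alpha)+\eta\wedge D\alpha$, we have
$$|(L\alpha,\beta)|\le C_nA\big(\|\alpha\|Q(\beta)+Q(\alpha)\|\beta\|\big).$$
Apply this to the pairs $(\alpha,L\alpha)$ and $(\Lambda\alpha,\alpha)$. In degree $k$ it gives
$$|n-k|\,\|\alpha\|^2=\big|\|L\alpha\|^2-\|\Lambda\alpha\|^2\big|\le C_nA\|\alpha\|Q(\alpha). \tag{6}$$
By completeness, (5) and (6) hold on $\operatorname{Dom}D\cap\operatorname{Dom}D^*$. So in each degree $k\ne n$ the cohomology vanishes, and the operators $D$ entering and leaving degree $k$ have closed range with the stated bound. Every $D$ enters or leaves such a degree.

(b) A harmonic $n$-form $\beta$ has $Q(L\beta)=0$ by (5). Hence $L\beta=0$ by (6), so $\beta$ is primitive. The hermitian form
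$$I(\alpha,\beta)=(-1)^{n(n-1)/2}\sum_{p+q=n}i^{p-q}\int h\big(\alpha^{p,q}\wedge\overline{\beta^{p,q}}\big)$$
does not involve the Kähler metric. It equals the $L^2$ inner product whenever $\beta$ is primitive.

Let $\alpha,\alpha'$ be the harmonic representatives of one class for $\omega,\omega'$. Harmonic forms are orthogonal to exact forms, so
$$\|\alpha\|_\omega^2=(\alpha',\alpha)_\omega=I(\alpha',\alpha)=\overline{I(\alpha,\alpha')}=\overline{(\alpha,\alpha')_{\omega'}}=\|\alpha'\|_{\omega'}^2.\qquad∎$$

The metrics $\omega_\Phi$ need not be quasi-isometric to each other, but (b) extends to them. Let $\mathcal R$ be the space of closed $V$-valued $n$-forms $\alpha$ on $M$ with $e^{\varepsilon u}\alpha\in L^2(M,\omega_\Phi)$ for some $\varepsilon>0$. By (4), $\mathcal R$ does not depend on $\Phi$.

**Lemma 3.** *For any pluriharmonic $h$, the image of $\mathcal R$ is dense in $H^n_{(2)}(M,\omega_\Phi)$. The seminorm induced on $\mathcal R$ does not depend on $\Phi$.*

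The use of small weights and weak limits follows [O, SZ]. The auxiliary complete metrics are as in [De].

*Proof.* *Density.* Choose a holomorphic function $f$ on $X$ that vanishes on $Z$, vanishes on no component of $X$, and has $|f|<1/2$ on $M$. Then $|f|^2\lesssim e^{-u}$. Put $M_f=M\setminus\{f=0\}$.

A complex hypersurface has zero capacity: there are cutoffs $0\le\chi_j\le1$ vanishing near it, with $\chi_j\to1$ and $d\chi_j\to0$ in $L^2_{\rm loc}(M)$. Together with (F3), this shows that test forms on $M_f$ are dense in $\operatorname{Dom}D$. It also shows that an $L^2$ form closed on $M_f$ is closed on $M$.

Let $\phi$ be a test $n$-form on $M_f$. For $0<\delta\le1$, the metrics
$$\omega_\Phi-\delta\, i\partial\bar\partial\log(-\log|f|^2)$$
are complete on $M_f$ and have uniformly bounded primitives. Apply Lemma 2(a) to $D\phi$, using these metrics and the pluriharmonic metric $|f|^{-2\varepsilon}h$. Let $\delta\to0$ and take a weak limit on compact sets. We obtain $\gamma$ with
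$$D\gamma=D\phi,\qquad \big\||f|^{-\varepsilon}\gamma\big\|\le C\big\||f|^{-\varepsilon}D\phi\big\|,$$
where $C$ is independent of $\varepsilon$ and $\phi$. Thus $\phi-\gamma\in\mathcal R$, and $\|\gamma\|\le2C\|D\phi\|$ for small $\varepsilon$.

Given a closed $L^2$ $n$-form $\alpha$, choose $\phi\to\alpha$ with $D\phi\to0$. Then $\phi-\gamma\to\alpha$.

*Independence.* Fix $\alpha\in\mathcal R$. For $0\le\delta\le1$, let $\|\cdot\|_\delta$ be the norm for $\omega_{\delta\Phi}$, and let $N(\delta)$ be the norm of the class of $\alpha$. By Lemma 2(b), $N(\delta)=N(1)$ for $\delta>0$. We show that $N(0)=N(1)$.

For each test form $\beta$, (4) and dominated convergence give $\|\alpha-D\beta\|_\delta\to\|\alpha-D\beta\|_0$. By (F3), $N(1)\le N(0)$.

Conversely, the forms $\omega_{\delta\Phi}$ have uniformly bounded primitives. By Lemma 2(a), the harmonic representatives can be written $\alpha-D\beta_\delta$ with $\|\beta_\delta\|_\delta$ bounded. A weak limit on compact sets gives $\beta\in L^2(\omega_0)$ with $\|\alpha-D\beta\|_0\le N(1)$. Hence $N(0)\le N(1)$. ∎

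## 4. Local cohomology does not depend on the metric

Let $\ell_1,\dots,\ell_q$ be real affine functions on $\mathbb C^\nu$. Put
$$U_\varepsilon=M\cap\{\ell_1,\dots,\ell_q<\varepsilon\}.$$
Call $\Phi$ *adapted* if each $|d\ell_j|_{\omega_\Phi}$ is bounded on $M\cap\{\ell_j>0\}$. The function $|w|^2$ is always adapted.

For $\xi\in\mathbb N^q$ put $\|\alpha\|_\xi=\|e^{-\xi\cdot\ell}\alpha\|$. These norms are equivalent to each other, and they come from the pluriharmonic metrics $e^{-2\xi\cdot\ell}h$. They induce norms on $\mathsf H=H^n_{(2)}(M,\omega_\Phi)$.

By Lemma 3, $\mathsf H$ is the separated completion of $\mathcal R$, and neither $\mathsf H$ nor any of these norms depends on $\Phi$. The same is therefore true of the following module of formal power series over $\mathbb C[T]=\mathbb C[T_1,\dots,T_q]$:
$$\mathsf H\langle T\rangle=\Big\{\sum_\xi a_\xi T^\xi:\ a_\xi\in\mathsf H,\ \ \|a_\xi\|_\xi=O(e^{-\varepsilon|\xi|})\text{ for some }\varepsilon>0\Big\}.$$
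Let each $T_j$ act on $\mathbb C$ as $1$. The next lemma is modelled on Tate's description of $\{|f|\le1\}$ by the algebra $A\langle T\rangle/(T-f)$ [T].

**Lemma 4.** *If $\Phi$ is adapted, then*
$$\varinjlim_{\varepsilon\to0}H^k_{(2)}(U_\varepsilon,\omega_\Phi)\cong\operatorname{Tor}^{\mathbb C[T]}_{n-k}(\mathsf H\langle T\rangle,\mathbb C).$$
*In particular this group vanishes for $k>n$. For $k=n$, every class is represented on some $U_\varepsilon$ by an $L^2$-limit of elements of $\mathcal R$.*

*Proof.* For $0\le p\le q$, consider formal series $\sum\alpha_\xi T^\xi$ in $T_{p+1},\dots,T_q$ whose coefficients are forms on $M\cap\{\ell_1,\dots,\ell_p<\varepsilon\}$ with
$$\|\alpha_\xi\|_\xi+\|D\alpha_\xi\|_\xi=O(e^{-\varepsilon|\xi|}).$$
Let $\mathcal A_p$ be the direct limit of these complexes as $\varepsilon\to0$. We want the cohomology of $\mathcal A_q$.

The constant in Lemma 2(a) does not depend on the bundle metric, hence not on $\xi$. Solving coefficient by coefficient shows that $\mathcal A_0$ has cohomology only in degree $n$, where it is $\mathsf H\langle T\rangle$.

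We claim that for $1\le p\le q$ the following sequence is exact:
$$0\to\mathcal A_{p-1}\xrightarrow{\,1-T_p\,}\mathcal A_{p-1}\xrightarrow{\,T_p=1\,}\mathcal A_p\to0. \tag{7}$$
Write $\xi=(i,\xi')$, where $i$ is the exponent of $T_p$. Each estimate below applies equally to $\alpha$ and to $D\alpha$.

The first map is defined because $\ell_p$ is bounded, and it is injective on formal series. The second is defined because $1\le e^{i\varepsilon/2}e^{-i\ell_p}$ on $\{\ell_p<\varepsilon/2\}$, so the sum over $i$ converges there with the required bound.

For surjectivity, multiply by a cutoff $\chi(\ell_p)$ that equals $1$ for $\ell_p\le\varepsilon/3$ and $0$ for $\ell_p\ge\varepsilon/2$. Its differential is bounded because $\Phi$ is adapted. Extension by zero gives a preimage that is constant in $T_p$.

For exactness in the middle, let $\alpha$ map to zero. Decreasing $\varepsilon$, we may assume that $\alpha$ has decay rate $2\varepsilon$ and that $\sum_i\alpha_{i,\xi'}=0$ on $\{\ell_p<\varepsilon\}$. The series $\beta=\alpha/(1-T_p)$ has coefficients
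$$\beta_{j,\xi'}=\sum_{i\le j}\alpha_{i,\xi'}.$$
On $\{\ell_p\ge\varepsilon\}$ use this formula. On $\{\ell_p<\varepsilon\}$ use instead $\beta_{j,\xi'}=-\sum_{i>j}\alpha_{i,\xi'}$. In both cases, every index $i$ that occurs satisfies $e^{-j\ell_p}\le e^{(i-j)\varepsilon}e^{-i\ell_p}$. Hence
$$\|\beta_{j,\xi'}\|_{(j,\xi')}\lesssim\sum_{i\ge0}e^{(i-j)\varepsilon}e^{-2\varepsilon(i+|\xi'|)}\lesssim e^{-\varepsilon(j+|\xi'|)}.$$
So $\beta\in\mathcal A_{p-1}$, which proves (7).

By (7), the Koszul complex of $1-T_1,\dots,1-T_q$ on $\mathcal A_0$ resolves $\mathcal A_q$. Thus
$$\mathcal A_q\simeq\mathcal A_0\otimes^L_{\mathbb C[T]}\mathbb C\simeq\mathsf H\langle T\rangle[-n]\otimes^L_{\mathbb C[T]}\mathbb C.$$
This gives the formula, and shows that $H^n(\mathcal A_0)\to H^n(\mathcal A_q)$ is onto. So each class of degree $n$ is represented on some $U_\varepsilon$ by a convergent sum of closed $L^2$ forms defined on $M$. The proof of Lemma 3 approximates these by elements of $\mathcal R$. ∎

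Smooth functions on $\mathbb C^\nu$ have locally bounded differential for $g$, so **the sheaves $\mathcal D^k$ are fine**. The cohomology of $\mathcal D$ on a compact set is therefore computed by germs of sections along that set. Comparing $\Phi$ with $|w|^2$ in Lemma 4 gives the key result.

**Theorem 5.** *Suppose that $K=X\cap\{|w|\le1,\ \ell_1,\dots,\ell_q\le0\}$ lies in $\{|w|<1/2\}$. Then for every adapted $\Phi$,*
$$H^k(K,\mathcal D)\cong\varinjlim_{\varepsilon\to0}H^k_{(2)}(U_\varepsilon,\omega_\Phi).$$

## 5. Reduction to a slice

Call holomorphic functions $f_1,\dots,f_k$ *transversal* at $p\in\tilde X$ if $df_1\wedge\dots\wedge df_k$ is nonzero at $p$ as a section of $\Omega^k(\log E)$. Equivalently, $(f_1,\dots,f_k)$ is a submersion at $p$ on the intersection of the $E_i$ through $p$. This intersection is $\tilde X$ if $p\notin E$. Near such a point there are logarithmic vector fields with any prescribed constant values on $f_1,\dots,f_k$.

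Let $t=(t_1,\dots,t_d)$, with $d<n$, be linear functions transversal at every point of $\pi^{-1}(x)$. After shrinking $X$ they are transversal everywhere. The slice $Y=X\cap\{t=0\}$ then has pure dimension $m=n-d$, and $\tilde Y=\pi^{-1}Y\to Y$ is a resolution.

The functions $z_1,\dots,z_r,t_1,\dots,t_d$ are part of a coordinate system. Hence $g|_Y$ is distinguished and $V|_Y$ is $0$-tame. The constructions of §2 restrict to $Y$.

**Lemma 6.** *After shrinking $X$, there are linear functions $y_1,\dots,y_m$ whose only common zero on $Y$ is $x$, with the following property. If $(t,y_1,\dots,y_k)$ is not transversal at $p\in\tilde Y$, then*
$$|y_k(p)|\le\tfrac14\max_{j<k}|y_j(p)|,$$
*where the empty maximum is $0$.*

*Proof.* We use successive projections, as in Zariski's construction of discriminants. Start with linear functions for which $y:Y\to\mathbb C^m$ is finite at $x$. Let $\Sigma_k\subset Y$ be the image of the locus where $(t,y_1,\dots,y_k)$ is not transversal. It is analytic because $\pi$ is proper, and $\Sigma_{k-1}\subset\Sigma_k$.

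Descend from $k=m$, assuming that $(y_1,\dots,y_k)$ is finite on the germ $(\Sigma_k,x)$. The image is an analytic germ in $\mathbb C^k$. It has measure zero by Sard's theorem, applied on $\tilde Y$ and on each intersection of the $E_i\cap\tilde Y$.

Change $y_1,\dots,y_k$ linearly so that the $y_k$-axis is not in the tangent cone of this image. Then $|y_k|\lesssim\max_{j<k}|y_j|$ on $\Sigma_k$ near $x$. In particular $(y_1,\dots,y_{k-1})$ is finite on $(\Sigma_{k-1},x)$, so we can continue.

Later changes affect only the constants in the inequalities already obtained. Finally rescale $y_2,y_3,\dots$ in turn to make these constants $1/4$. ∎

Write $|\cdot|_\square$ for the largest absolute value of the real and imaginary parts of the coordinates of a vector. Put $K_\rho=Y\cap\{|w|\le1,\ |y|_\square\le\rho\}$.

**Proposition 7.** *For small $\rho>0$, $H^*(K_\rho,\mathcal D_X)\cong H^*(K_\rho,\mathcal D_Y)$.*

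*Proof.* Take for the $\ell_j$ the functions
$$\pm\operatorname{Re}t_i,\qquad \pm\operatorname{Im}t_i,\qquad \pm\operatorname{Re}y_i-\rho,\qquad \pm\operatorname{Im}y_i-\rho.$$
Then $K=K_\rho$ and $U_\varepsilon=M\cap\{|t|_\square<\varepsilon,\ |y|_\square<\rho+\varepsilon\}$. The function
$$\Phi=|t|^2+\sum_i\lambda\big(|y_i|^2/\rho^2\big)^2$$
is self-bounded. Its complex Hessian is $|dt|^2+\sum\kappa(|y_i|)|dy_i|^2$, where $\kappa$ vanishes on $[0,\rho/2]$ and is positive beyond. So $\Phi$ is adapted, on both $X$ and $Y$. Near $K_\rho$,
$$\omega_\Phi\sim g_E+|dt|^2+\sum_i\kappa(|y_i|)|dy_i|^2. \tag{8}$$

We construct logarithmic vector fields $v_1,\dots,v_{2d}$ near $\pi^{-1}K_\rho$ that lift the real coordinate fields of $\mathbb C^d$ under $t$ and satisfy
$$v_a(y_i)=0\quad\text{wherever }|y_i|\ge\rho/2. \tag{9}$$
At $p\in\pi^{-1}K_\rho$, let $k$ be the largest index with $|y_k(p)|\ge\rho/2$, or $0$ if there is none. All $|y_j(p)|$ are at most $\sqrt2\rho<2\rho$, so $(t,y_1,\dots,y_k)$ is transversal at $p$ by Lemma 6. The fields therefore exist near $p$. A partition of unity patches them.

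By (9), $y_i$ is constant on any trajectory that meets $\{|y_i|>\rho/2\}$. So for small $\varepsilon$, a trajectory can leave $U_\varepsilon$ only through $|t|_\square=\varepsilon$. Composing the flows gives diffeomorphisms
$$\{|t|_\square<\varepsilon\}\times(U_\varepsilon\cap Y)\longrightarrow U_\varepsilon,$$
compatible with shrinking $\varepsilon$.

The flows preserve the last two terms of (8). By Lemma 1 they change $g_E$ and $h$ by bounded factors. Also, $dt$ and the $v_a$ are bounded for (8). Hence these diffeomorphisms are quasi-isometries from the product metric, and $h$ is comparable to the pullback of $h|_Y$.

By (F3), $H^*_{(2)}(U_\varepsilon,\omega_\Phi)\cong H^*_{(2)}(U_\varepsilon\cap Y,\omega_\Phi)$. Now apply Theorem 5 on $X$ and on $Y$. ∎

## 6. Two elementary lemmas

A *small ball* about a point means the intersection of $X$ with a small open ball centred there.

**Lemma 8.** *On a small ball $U$ about $x\in Z$, every element of $\mathcal R$ has a primitive in $\Gamma(U,\mathcal D)$.*

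*Proof.* Let $\mathcal E$ be the complex of sheaves on $\tilde X$ of forms $\alpha$ such that, locally, $e^{\varepsilon u}\alpha$ and $e^{\varepsilon u}D\alpha$ are $L^2$ for some $\varepsilon>0$. The metrics $g$ and $g_{\log}$ differ by at most a power of $u$, so either may be used. In particular $\mathcal E$ is fine. Off $E$ it resolves $V$.

At a point of $E$, take a coordinate polydisc with the metric $\sum_{i\le r}|dz_i/z_i|^2+\sum_{i>r}|dz_i|^2$. The complement of $E$ in it retracts radially onto a torus. By (2) we may replace $h$ by a metric pulled back from this torus.

The maps $F_s(z)=(e^{-s}z_1,z_2,\dots,z_n)$, $s\ge0$, then preserve both metrics, and their generator $v$ is bounded. For the norm $\|e^{\varepsilon u}\,\cdot\,\|$, the operator $F_s^*$ has norm $O(e^{-2\varepsilon s})$. So for closed $\alpha$, Cartan's formula gives
$$\alpha=-D\int_0^\infty F_s^*\iota_v\alpha\,ds.$$
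Thus $\mathcal E$ is acyclic along $E$, and it resolves the extension of $V$ by zero.

Let $j:X^\circ\to X$ be the inclusion. Since $\pi$ is proper, $H^*\Gamma(\pi^{-1}U,\mathcal E)=H^*(U,j_!V)$, which vanishes by (F5). Finally, $\pi_*\mathcal E\subset\mathcal D$. ∎

Let $\mathcal D'$ be the $L^2$ complex of $V^*$. Since it is fine, the algebraic duals
$$\mathcal D^{\vee,k}(U)=\Gamma_c(U,\mathcal D'^{\,2n-k})^*$$
form a complex of flabby sheaves [KS, §3.1], and $H^k(U,\mathcal D^\vee)=H_c^{2n-k}(U,\mathcal D')^*$.

Integration defines a morphism of complexes $\mathcal D\to\mathcal D^\vee$, with the usual signs. Indeed, Stokes' formula has no boundary term at $Z$, because the cutoffs $\chi(j^{-1}\log\log u)$ have gradient $O(1/j)$.

The next lemma is the usual argument for Serre duality.

**Lemma 9.** *Let $x\in X$ and let $m$ be an integer. Suppose that $H^j_c(U,\mathcal D')$ is finite dimensional for all $j>2n-m$ and all small balls $U$ about $x$. Then $\mathcal H^k(\mathcal D)_x\to\mathcal H^k(\mathcal D^\vee)_x$ is bijective for $k<m$ and injective for $k=m$.*

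*Proof.* Fix $U$ and a compact neighbourhood $K\subset U$ of $x$. For $j>2n-m$, let $C^j$ be the Hilbert space of closed sections of $\mathcal D'^j$ supported in $K$. The subspace $B^j=C^j\cap D\Gamma_c(U,\mathcal D')$ has finite codimension.

For compact $K'\subset U$, the sections $\gamma$ supported in $K'$ with $D\gamma\in C^j$ form a Hilbert space in the graph norm. As $K'$ exhausts $U$, their images exhaust $B^j$. Add a finite-dimensional complement of $B^j$ and apply the Baire and open mapping theorems. It follows that $B^j$ is closed. It also follows that each $\sigma\in B^j$ has a primitive of norm $\lesssim\|\sigma\|$, supported in one fixed $K'$.

*Injectivity.* Let $\alpha\in\Gamma(U,\mathcal D^k)$ be closed, with $k\le m$, and suppose that it annihilates $H_c^{2n-k}(U,\mathcal D')$. For a test form $\gamma$ of degree $2n-k$ supported in $K\cap X^\circ$, let $\gamma'$ be the above primitive of $D\gamma$. Then
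$$\Big|\int\alpha\wedge\gamma\Big|=\Big|\int\alpha\wedge\gamma'\Big|\lesssim\|D\gamma\|.$$
By the Riesz theorem, $\alpha$ has an $L^2$ primitive on the interior of $K$.

*Surjectivity.* For $k<m$, a functional on $H_c^{2n-k}(U,\mathcal D')$ induces one on $C^{2n-k}$. This is continuous, since it kills the closed subspace $B^{2n-k}$ of finite codimension. So it is given by integration against an $L^2$ form. That form is closed on the interior of $K$, because the functional kills differentials of test forms. ∎

## 7. Proof of the Main Theorem

Take a Whitney stratification of $X$ with open stratum $X^\circ$. For $d<n$, let $S$ be the union of the strata of dimension $d$, and let $W$ be the union of those of larger dimension. Put $m=n-d$, and let $j:W\to W\cup S$ be the inclusion. Consider two conditions at $x\in S$:

**(A)** $\mathcal H^k(\mathcal D)_x=0$ for $k\ge m$.

**(B)** $\mathcal H^k(\mathcal D)_x\to\mathcal H^k(Rj_*j^*\mathcal D)_x$ is bijective for $k<m$.

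If they hold on $S$, then on $W\cup S$ the natural maps
$$\mathcal D\longleftarrow\tau_{<m}\mathcal D\longrightarrow\tau_{<m}Rj_*j^*\mathcal D$$
are quasi-isomorphisms, provided that (A) holds on the larger strata. Starting from $V\simeq\mathcal D|_{X^\circ}$, Deligne's construction [GM1] then gives a canonical isomorphism $\mathcal D\simeq IC_X(V)$.

Conditions (A) and (B) are local, and $IC_X(V)$ satisfies them for every such stratification. So it suffices to prove $\mathcal D\simeq IC_X(V)$ locally.

We may therefore fix a resolution as in (1) and take the strata in $Z$ from (F4), applied to $\pi$ and the $E_i$. Then linear functions $t_1,\dots,t_d$ that are coordinates on $S$ at $x$ are transversal along $\pi^{-1}(x)$.

We use induction on $n$, the case $n=0$ being trivial. For fixed $n$ we add the strata in order of decreasing dimension, treating $V$ and $V^*$ together. Thus assume that $\mathcal D$ and $\mathcal D'$ are the intersection complexes on $W$. For a small ball $U$ about $x\in S$ there is an exact sequence
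$$H^{i-1}_c(U\cap S,\mathcal D')\to H^i_c(U\cap W,\mathcal D')\to H^i_c(U,\mathcal D')\to H^i_c(U\cap S,\mathcal D'). \tag{10}$$
Its second term is finite dimensional, by (F5) applied to $j_!IC_W(V^*)$.

**Condition (A) for $d>0$.** The slice $Y$ of §5 has dimension $m$, with $0<m<n$. By induction $\mathcal D_Y\simeq IC_Y(V|_Y)$. For $k\ge m$ and small $\rho$, Proposition 7 and (F5) give
$$H^k(K_\rho,\mathcal D_X)\cong H^k(K_\rho,IC_Y(V|_Y))=\mathcal H^k(IC_Y(V|_Y))_x=0.$$
The compact sets $K_\rho$ decrease to $\{x\}$. Passing to the direct limit gives (A).

**Condition (A) for $d=0$.** Apply Lemma 4 with $\Phi=|w|^2$ and the functions $\pm\operatorname{Re}w_i,\pm\operatorname{Im}w_i$. It gives $\mathcal H^k(\mathcal D)_x=\mathcal H^k(\mathcal D')_x=0$ for $k>n$. By (10), $H^i_c(U,\mathcal D')$ is finite dimensional for $i>n$. So Lemma 9 shows that
$$\mathcal H^n(\mathcal D)_x\to\mathcal H^n(\mathcal D^\vee)_x$$
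is injective.

This map is also zero. By Lemma 4, each class is represented on a small ball $U$ by an $L^2$-limit of elements of $\mathcal R$. These are exact on $U$ by Lemma 8. So they pair to zero with every closed compactly supported section of $\mathcal D'^n$, and hence so does their limit. This proves (A).

**Condition (B).** We now have (A) for $\mathcal D'$ at every point of $S$. Since $S$ has real dimension $2d$,
$$H^i_c(U\cap S,\mathcal D')=0\qquad\text{for } i\ge m+2d=2n-m.$$
By (10), for $i>2n-m$ the map $H^i_c(U\cap W,\mathcal D')\to H^i_c(U,\mathcal D')$ is an isomorphism of finite-dimensional spaces. Dualizing shows that $\mathcal D^\vee$ satisfies (B).

By Lemma 9, $\mathcal D\to\mathcal D^\vee$ is an isomorphism on stalk cohomology at $x$ in degrees below $m$. On $W$ it is a quasi-isomorphism, by (F5) and Lemma 9 with $2n+1$ in place of $m$. Hence $\mathcal D$ satisfies (B). This completes the induction.

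Fineness was proved in §4. If $X$ is compact, $\Gamma(X,\mathcal D)$ is the global $L^2$ complex, so
$$H^k_{(2)}(X^\circ,V)=H^k(X,\mathcal D)\cong IH^k(X,V).\qquad∎$$

## References

[C] S.-Y. Cheng, *Liouville theorem for harmonic maps*, Proc. Sympos. Pure Math. 36 (1980).

[CKS] E. Cattani, A. Kaplan, W. Schmid, *$L^2$ and intersection cohomologies for a polarizable variation of Hodge structure*, Invent. Math. 87 (1987).

[De] J.-P. Demailly, *Estimations $L^2$ pour l'opérateur $\bar\partial$ d'un fibré vectoriel holomorphe semi-positif au-dessus d'une variété kählérienne complète*, Ann. Sci. École Norm. Sup. 15 (1982).

[DF] H. Donnelly, C. Fefferman, *$L^2$-cohomology and index theorem for the Bergman metric*, Ann. of Math. 118 (1983).

[G] M. Gromov, *Kähler hyperbolicity and $L_2$-Hodge theory*, J. Differential Geom. 33 (1991).

[GM1] M. Goresky, R. MacPherson, *Intersection homology II*, Invent. Math. 72 (1983).

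[GM2] M. Goresky, R. MacPherson, *Stratified Morse Theory*, Springer, 1988.

[KK] M. Kashiwara, T. Kawai, *The Poincaré lemma for variations of polarized Hodge structure*, Publ. RIMS 23 (1987).

[KS] M. Kashiwara, P. Schapira, *Sheaves on Manifolds*, Springer, 1990.

[M1] T. Mochizuki, *$L^2$-complexes and twistor complexes of tame harmonic bundles*, arXiv:2204.10443.

[M2] T. Mochizuki, *Asymptotic behaviour of certain families of harmonic bundles on Riemann surfaces*, J. Topol. 9 (2016); arXiv:1508.05997.

[O] T. Ohsawa, *On the $L^2$ cohomology groups of isolated singularities*, Adv. Stud. Pure Math. 22 (1993).

[Sa] L. Saper, *$L_2$-cohomology of Kähler varieties with isolated singularities*, J. Differential Geom. 36 (1992).

[S1] C. Simpson, *Harmonic bundles on noncompact curves*, J. Amer. Math. Soc. 3 (1990).

[S2] C. Simpson, *Higgs bundles and local systems*, Publ. Math. IHÉS 75 (1992).

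[SZ] J. Shentu, C. Zhao, *$L^2$-representation of Hodge modules*, arXiv:2103.04030.

[T] J. Tate, *Rigid analytic spaces*, Invent. Math. 12 (1971).

[Z1] S. Zucker, *Hodge theory with degenerating coefficients: $L_2$ cohomology in the Poincaré metric*, Ann. of Math. 109 (1979).

[Z2] S. Zucker, *$L_2$ cohomology of warped products and arithmetic groups*, Invent. Math. 70 (1982).
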